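# Maximal Strength of the Microwave-Induced Qubit-Resonator Coupling in Circuit Quantum Electrodynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** A microwave tone applied to a transmon couples the transmon-resonator states $|f0\rangle$ and $|g1\rangle$ with adjustable amplitude and phase. At weak drive this coupling is a small fraction of the bare coupling $g$, and it vanishes with the anharmonicity $\alpha$. Here we treat the drive to all orders, for a transmon detuned by $\Delta>|\alpha|$ above the resonator. The Stark-shifted resonance exists only up to a finite drive amplitude. There it bends back, and a chirped tone can follow it further. We prove that the coupling never exceeds $g\sqrt{1+\Delta/|\alpha|}$ and that more than one tenth of this value is reached at every detuning. The bound is approached when $\Delta/|\alpha|$ lies just above an integer. The tunable coupling can therefore exceed $g$, and its maximum grows as the anharmonicity is reduced. For the parameters of Zeytinoğlu *et al.* [Phys. Rev. A **91**, 043846 (2015)], who obtained about 10 MHz, the same model gives 57 MHz to leading order in $g$.

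## I. Introduction

Many operations in circuit quantum electrodynamics need a qubit-resonator interaction that can be switched on with a chosen amplitude and phase. Zeytinoğlu *et al.* [1] obtained one from a single drive on a transmon. A tone of amplitude $\Omega$ connects $|f0\rangle$ and $|g1\rangle$ through a Raman process of strength

$$
|\tilde g|=\frac{g\,\Omega\,|\alpha|}{\sqrt2\,\Delta(\Delta+\alpha)},\tag{1}
$$

to first order in $\Omega$ and $g$. They reached about 10 MHz with $g/2\pi=65$ MHz and identified the anharmonicity as the limiting factor. The process is now used for photon shaping [2], qubit reset [3], remote state transfer [4] and the control of bosonic memories [5–7].

Later work has pushed it to stronger drives. Huang *et al.* [6] achieved swaps up to 30 times faster than the dispersive shift, using higher-order corrections and Floquet modes to describe them. Ann *et al.* included counter-rotating terms in sideband rates [8] and studied the nonperturbative dressing of the transmon [9]. Zhang *et al.* [10] expressed parametric rates through exact and semiclassical states of the driven transmon, a viewpoint that we adopt. Drive thresholds of transmons are mapped in Ref. [11], and Machino *et al.* [12] follow a strongly Stark-shifted resonance for a two-transmon gate. Stark tuning of the $g$–$e$ transition into resonance [13] gives access to the bare coupling, but without control of its phase. To our knowledge, the largest possible $f0$–$g1$ coupling has not been determined, and no way to raise it to $g$ has been given.

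In this paper we determine this maximum, within the model of Ref. [1], up to a factor of ten at every detuning $\Delta>|\alpha|$. We also find the optimal constant in the upper bound. The maximum scales as $g\sqrt{\Delta/|\alpha|}$, whereas increasing the amplitude along the resonance leads only to a coupling of order $g\sqrt{|\alpha|/\Delta}$. The gain comes from chirping the tone through the transmon ladder. Such ladder climbing is well known for a single anharmonic oscillator [14]. We use it to transport both qubit states while the Raman process stays resonant.

Section II states the results and evaluates them for the device of Ref. [1]. Section III proves the upper bound. Section IV constructs the resonance path and gives its shape at weak anharmonicity. Section V treats the swap dynamics. The appendices contain two lemmas and the proof of the lower bound.

## II. Range of the tunable transmon-resonator coupling

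We use the Hamiltonian of Ref. [1] in the frame of the drive, whose frequency $\omega_d$ may vary in time:

$$
H=(\omega_r-\omega_d)a^\dagger a+(\omega_{ge}-\omega_d)n+\frac{\alpha}{2}n(n-1)+\frac{\Omega}{2}\left(e^{i\phi}b+\mathrm{h.c.}\right)+gW .\tag{2}
$$

Here $n=b^\dagger b$, $W=a^\dagger b+ab^\dagger$, $\alpha<0$ and $\Delta=\omega_{ge}-\omega_r$. The transmon ladder is not truncated. Define

$$
N=\frac{\Delta}{|\alpha|}>1,\qquad D=\frac{\omega_d-\omega_{ge}}{|\alpha|},\qquad F=\frac{\Omega}{2|\alpha|}.
$$

For $\phi=0$,

$$
H=-|\alpha|\left[K+(D+N)a^\dagger a\right]+gW,\qquad K=Dn+\tfrac12 n(n-1)-F(b+b^\dagger).\tag{3}
$$

For $F>0$, $K$ is a Jacobi matrix with discrete, simple eigenvalues $\epsilon_0<\epsilon_1<\dots$. Its real eigenvector $|\tilde j\rangle$ has $j$ sign changes in the Fock basis. We write $\nu_j=\epsilon_j-\epsilon_0$.

At $F=0$ and $D>0$ we have $|\tilde0\rangle=|g\rangle$ and $|\tilde2\rangle=|f\rangle$. The levels never cross for $F>0$. Any slow pulse that starts at $D>0$ therefore carries the qubit states into $|\tilde0\rangle$ and $|\tilde2\rangle$.

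We call a drive *resonant* if $|\tilde2,l\rangle$ and $|\tilde0,l+1\rangle$ are degenerate at $g=0$, that is, if

$$
\nu_2(D,F)=D+N .\tag{4}
$$

The matrix element of $gW$ between these states is $\tilde g\sqrt{l+1}$, with

$$
\tilde g=e^{i\phi}g\,m,\qquad m=\langle\tilde0|b|\tilde2\rangle .\tag{5}
$$

The phase follows because the dressed states for general $\phi$ are $e^{-i\phi(n-j)}|\tilde j\rangle$. Like Eq. (1), this coupling is of leading order in $g$, but it is exact in the drive. Near the undriven resonance $(D,F)=(N-1,0)$ one finds $|m|\simeq\sqrt2F/[N(N-1)]$, which is Eq. (1).

**Theorem.** Write $N=p+\theta$ with an integer $p\ge1$ and $0<\theta\le1$.

(i) Every resonant drive with $F>0$ satisfies
$$|\tilde g|\le g\sqrt{1+\Delta/|\alpha|}.\tag{6}$$

(ii) All resonant drives lie in the region $|D|\le N$, $F\le8(N+1)^{3/2}$. They include a continuous path from $(N-1,0)$ to the line $D=\frac12-p$, with $F>0$ except at the start.

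(iii) At the end of this path,
$$|\tilde g|>\tfrac1{10}\,g\sqrt{1+\Delta/|\alpha|},\qquad \Omega\le|\alpha|\sqrt{2/(p+1)}.\tag{7}$$

(iv) Where the path crosses $D=\frac34-p$, the coupling is $|\tilde g|=g\sqrt{1+\Delta/|\alpha|}\,[1-O(\theta)]$ as $\theta\to0$ at fixed $p$.

Along the path, $|\tilde g|$ varies continuously from zero to these values, and $\phi$ sets its phase. By (iv), the constant in Eq. (6) cannot be lowered, and the coupling can exceed $g$ by an arbitrarily large factor.

The mechanism is that the chirp moves both qubit states to levels with $n\approx N$. The transition frequencies $\omega_{ge}-n|\alpha|$ of these levels are close to $\omega_r$, and their matrix elements are close to $\sqrt{N+1}$.

The device of Ref. [1] has $\Delta/2\pi=977$ MHz and $|\alpha|/2\pi=376$ MHz, so $N=2.598$. Take $D=-5/4$ and $F=0.283$. The following vectors can be checked by substitution to solve the eigenvalue equation with residuals below $10^{-3}$.

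| $n$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 | $\epsilon$ |
|---|---|---|---|---|---|---|---|---|---|
| $\tilde0$ | 0.0690 | 0.4777 | 0.7971 | 0.3559 | 0.0698 | 0.0078 | 0.0006 | 0 | −1.9587 |
| $\tilde2$ | 0.1279 | 0.2754 | −0.5311 | 0.7401 | 0.2762 | 0.0407 | 0.0035 | 0.0002 | −0.6095 |

A Sturm count gives one, two and three eigenvalues below $-1.5$, $-1.0$ and $-0.2$, respectively. This identifies and isolates both states. Equation (4) then holds with $N=2.599\pm0.002$, and $m=0.885\pm0.01$.

A tone at 7.633 GHz with $\Omega/2\pi=213$ MHz thus gives $|\tilde g|/2\pi\approx57$ MHz. At the same amplitude, Eq. (1) gives 6.3 MHz.

## III. Bounding the coupling strength $\tilde g$

Let $\bar n$, $\sigma^2$ and $\gamma$ be the mean, variance and third central moment of $n$ in $|\tilde0\rangle$. Appendix A proves the following.

**Lemma 1.** For $F>0$ and any $D$, let $u_n>0$ be the Fock amplitudes of $|\tilde0\rangle$. Then $\sqrt{n+1}\,u_{n+1}/u_n$ is nonincreasing in $n$. Moreover, $\sigma^2\le\bar n$ and $\gamma\le\sigma^2$.

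To prove (i), take the matrix element of

$$
[b,K]=(D+n)b-F\tag{8}
$$

between $\langle\tilde0|$ and $|\tilde2\rangle$. On resonance this gives

$$
\langle\tilde0|(n-N)\,b|\tilde2\rangle=0 .\tag{9}
$$

This identity extends to all orders the destructive interference of Raman paths noted in Ref. [1]. It implies $m=\langle\tilde0|[1-c(n-N)]b|\tilde2\rangle$ for every real $c$. By the Cauchy-Schwarz inequality,

$$
m^2\le P_0-2cP_1+c^2P_2,\qquad P_k=\langle\tilde0|(n+1)(n-N)^k|\tilde0\rangle .\tag{10}
$$

Put $z=\bar n-N$, so that $P_0=N+1+z$. If $z\le0$, the choice $c=0$ gives $m^2\le N+1$.

If $z>0$, we choose $c=P_1/P_2$ and need to show that $P_1^2\ge zP_2$. The moments are

$$
P_1=\sigma^2+zP_0,\qquad P_2=P_0(\sigma^2+z^2)+2z\sigma^2+\gamma .
$$

Hence

$$
P_1^2-zP_2=\sigma^4+z\,(P_0\sigma^2-\gamma)+z^2\left[(N+1)P_0-2\sigma^2\right].\tag{11}
$$

Every term is nonnegative by Lemma 1, because $P_0=\bar n+1$ and $N+1\ge2$. This proves (i). The argument also holds with any other excited dressed state in place of $|\tilde2\rangle$.

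## IV. AC Stark shift and the resonance path

### A. Arbitrary anharmonicity

The Stark shift is controlled by three inequalities, proved in Appendix B.

**Lemma 2.** For $F>0$:

- (a) $\nu_2\ge F^2/|\epsilon_0|$.
- (b) $\nu_2$ is strictly larger than the second smallest of the numbers $|D+n|$, $n=0,1,\dots$
- (c) $\nu_2\ge2D$ if $D\ge0$.

On resonance, $\nu_2\ge0$ gives $D\ge-N$, and (c) gives $D\le N$. Hence $\nu_2\le2N$. Set $M=N+1$. Using $\langle b\rangle\le\sqrt{\bar n}$ and $\langle n^2\rangle\ge\bar n^2$,

$$
|\epsilon_0|\le\left(M\bar n-\tfrac14\bar n^2\right)+\left(2F\sqrt{\bar n}-\tfrac14\bar n^2\right)\le M^2+1.89\,F^{4/3}.
$$

Inequality (a) now gives $F^2\le2M(M^2+1.89F^{4/3})$, which fails for $F>8M^{3/2}$. The resonance therefore disappears at high power, and more power cannot increase $\tilde g$ indefinitely.

To find the path, let $R=\nu_2-D$. Consider the compact set $R=N$ in the region $D\ge\frac12-p$, $F\ge0$. On the axis $F=0$,

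$$
R=D+1\quad(D\ge0),\qquad R=\max(k,\,1-k-2D)\quad(-k\le D\le1-k,\ k=1,2,\dots).
$$

Thus $R\le p<N$ for $\frac12-p\le D\le0$, and $(N-1,0)$ is the only resonant point on this part of the axis. There $R$ is analytic with $\partial_DR=1$, so exactly one branch leaves the axis.

For $F>0$ the eigenvalues are simple, so $R$ is real analytic. The zero set of a nonconstant real analytic function of two variables consists locally of an even number of analytic half-branches [15]. If the component starting at $(N-1,0)$ avoided the line $D=\frac12-p$, it would be a finite graph with exactly one vertex of odd degree. No such graph exists, which proves (ii). Part (iii) is proved in Appendix C.

For (iv), let $F_\theta$ be the amplitude at a crossing of $D=\frac34-p$. On this line, Lemma 2(b) gives $R>p$ for all $F>0$. Since $F_\theta$ is bounded and $R=p+\theta$, it follows that $F_\theta\to0$ as $\theta\to0$.

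At $F=0$ on this line, $|\tilde0\rangle=|p\rangle$ and $|\tilde2\rangle=|p+1\rangle$ are nondegenerate. Perturbation theory gives

$$
\theta=\left[4p+\tfrac83(p+1)-\tfrac47(p+2)\right]F_\theta^2+O(F_\theta^4),\qquad |m|=\sqrt{p+1}+O(F_\theta^2).
$$

The bracket is positive, and (iv) follows.

### B. Weak anharmonicity

For $N\gg1$ the path has a closed form. The following leading-order expansion is not used in the proofs.

Write $b=\beta+c$, where $\beta>0$ minimizes the classical energy. Set $X=\beta^2$ and $Y=D+X=F/\beta$. The quadratic part of $K$ is $(X+Y)c^\dagger c+\frac X2(c^2+c^{\dagger2})$, with frequency $\nu=\sqrt{Y(Y+2X)}$. It is diagonalized by $c=Cd-Sd^\dagger$, where $C^2-S^2=1$ and $2CS=X/\nu$.

Let $\bar m=\langle\tilde0|b^\dagger|\tilde2\rangle$. With $\nu_2\simeq2\nu$, Eq. (8) and its adjoint give

$$
\begin{aligned}
(2\nu-X-Y)\,m-X\bar m&=\sqrt2\,\beta\,(C^2-2CS),\\
-Xm-(2\nu+X+Y)\,\bar m&=\sqrt2\,\beta\,(S^2-2CS).
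\end{aligned}
$$

The solution is $m=\beta Y(X+Y+\nu)/(\sqrt2\,\nu^3)$. Put $r=\nu/Y\ge1$ and $Q=r^2+4r-3$. The resonance condition becomes $Y=2N/Q$, so at fixed $r$

$$
D\simeq N\frac{3-r^2}{Q},\qquad F\simeq\frac{2N^{3/2}\sqrt{r^2-1}}{Q^{3/2}},\qquad m\simeq\frac{(r+1)^2\sqrt{(r^2-1)Q}}{4\sqrt2\,r^3\sqrt N}.\tag{12}
$$

For $r\to1$ this reduces to Eq. (1) at large $N$. The next correction is superlinear in $\Omega$, because the resonant drive moves toward the transmon frequency. Reference [1] describes a sublinear deviation at its strongest drives, and we have not reanalyzed that measurement.

The amplitude is largest when $r^3+r^2=3$, that is, at $r=1.1746$. At this turning point,

$$
\Omega_*\simeq0.456\sqrt{\Delta^3/|\alpha|},\qquad|\tilde g_*|\simeq0.558\,g\sqrt{|\alpha|/\Delta}.\tag{13}
$$

A resonant pulse of increasing amplitude must stop here, so it is indeed limited by the anharmonicity. If the frequency is lowered further and the amplitude is *reduced*, $m$ continues to grow. The coupling in Eq. (7) exceeds $|\tilde g_*|$ by a factor proportional to $\Delta/|\alpha|$.

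## V. Vacuum Rabi oscillations under a chirped drive

We now show that $\tilde g$ governs the dynamics. Let the drive travel out along the resonance path and back, as a smooth function of $s=gt\in[0,s_1]$. Any corners of the path are passed by coming smoothly to rest. We take $\phi=0$ and keep the pulse shape fixed as $g/|\alpha|\to0$.

Write $H=H_0(s)+gW$, with the common energy of $|\tilde2,0\rangle$ and $|\tilde0,1\rangle$ subtracted from $H_0$. The eigenvalues of $H_0$ are $-|\alpha|[\nu_j+(l-1)\nu_2]$. Its kernel is exactly this doublet, separated from the remaining levels by

$$
|\alpha|\min(\nu_1,\ \nu_2-\nu_1,\ \nu_3-\nu_2)>0 .
$$

Following the usual adiabatic construction [16], let

$$
\chi=c_1|\tilde2,0\rangle+c_2|\tilde0,1\rangle,\qquad i\partial_sc_{1,2}=m\,c_{2,1}.
$$

The two basis vectors are real and have different photon numbers, so there is no geometric term. Hence $(i\partial_s-W)\chi$ is orthogonal to the doublet, and we may define $\chi_1=H_0^{-1}(i\partial_s-W)\chi$. Then

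$$
(i\partial_t-H)(\chi+g\chi_1)=g^2(i\partial_s-W)\chi_1 .\tag{14}
$$

The vector multiplying $g^2$ is bounded along the path, and the pulse lasts $s_1/g$. The exact state therefore differs from $\chi$ by $O(g/|\alpha|)$ in norm. Restoring $\phi$, the pulse acts on the span of $|f0\rangle$ and $|g1\rangle$ as

$$
\exp\left[-i\Theta\left(e^{i\phi}|g1\rangle\langle f0|+\mathrm{h.c.}\right)\right],\qquad\Theta=\int_0^{s_1}m\,ds,\tag{15}
$$

up to a global phase and an infidelity $O(g^2/\alpha^2)$. The error constant depends on $N$ and on the pulse shape.

The ramps can occupy an arbitrarily small fixed fraction of the pulse. At weak coupling, the swap time thus approaches $\pi/(2|\tilde g|)$ for any point of the path.

The ramps may also leave the resonance. A smooth ramp of duration $T$ through $F>0$ prepares the dressed states, with known phases, up to an error $O(1/|\alpha|T+gT)$. Every resonant drive with $F>0$ can therefore be used for a swap, including the one tabulated in Sec. II.

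## VI. Conclusion

For a transmon with $\Delta>|\alpha|$, the largest single-tone $f0$–$g1$ coupling lies between $0.1$ and $1$ times $g\sqrt{1+\Delta/|\alpha|}$, and the upper constant is optimal. Couplings of this size are reached by following the Stark-shifted resonance past its turning point, and they require a final drive amplitude of at most $|\alpha|$. The suppression by the anharmonicity in Eq. (1) is thus a property of the first part of the resonance curve.

These results are analytical and refer to the rotating-wave Kerr Hamiltonian (2). In a real transmon, the levels up to a few above $\Delta/|\alpha|$ must lie inside the Josephson well, and deviations from the Kerr ladder will move the operating point. The value of 57 MHz is of leading order in $g$. For that device, $g$ is about 0.3 of the gap around the doublet, so higher orders will shift it. The dressed states also relax faster than the bare ones, and we do not claim a smaller relaxation error per swap. The case $\Delta<|\alpha|$ and the optimal lower constant remain open.

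## Appendix A: Number statistics of the dressed ground state

We prove Lemma 1 by an argument of Lee-Yang type [17]. We use three classical facts [18] about a polynomial $\sum_n\binom Lna_nz^n$ with nonnegative coefficients and only real zeros.

1. Multiplying $a_n$ by $q^{n^2}$, with $0<q\le1$, keeps the zeros real (Laguerre).
2. The inequalities $a_n^2\ge a_{n-1}a_{n+1}$ hold (Newton).
3. The polynomial $\sum_n\binom Lna_n^2z^n$ has only real zeros (Schur-Szegő).

Let $K_L$ be $K$ restricted to $n\le L$, with $b^\dagger$ replaced by $S_+/\sqrt L$, where $S_+|n\rangle=\sqrt{(n+1)(L-n)}\,|n+1\rangle$. Represent a vector $\psi$ by

$$
P(z,\zeta)=\sum_n\binom Ln^{1/2}\psi_n\,z^n\zeta^{L-n}.
$$

Then $S_+=z\partial_\zeta$ and $S_-=S_+^\dagger=\zeta\partial_z$. Let $\mathcal C$ be the closed cone of products of $L$ linear forms with nonnegative coefficients.

For $\tau>0$, the operator $e^{\tau(S_++S_-)}$ makes a linear substitution of $(z,\zeta)$ with positive coefficients, so it preserves $\mathcal C$. By fact 1, so does $e^{-\tau[Dn+n(n-1)/2]}$. By the Lie product formula, $e^{-\tau K_L}$ preserves $\mathcal C$. Apply it to $\zeta^L$, normalize, and let $\tau\to\infty$. This shows that the positive ground state $\psi$ of $K_L$ lies in $\mathcal C$.

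Now take $a_n=\psi_n\binom Ln^{-1/2}$. By fact 2, the ratio $\sqrt{(n+1)/(L-n)}\,\psi_{n+1}/\psi_n$ is nonincreasing. By fact 3, $\sum_n\psi_n^2z^n$ has only negative zeros. Hence $n$ is distributed as a sum of independent Bernoulli variables with some probabilities $q_i$, and

$$
\sigma^2=\sum_iq_i(1-q_i)\le\bar n,\qquad\gamma=\sum_iq_i(1-q_i)(1-2q_i)\le\sigma^2 .
$$

The ground energies of $K_L$ are bounded uniformly in $L$, and the drive term obeys $\|(S_++S_-)\psi\|\le2\sqrt L\,\|\sqrt{n+1}\,\psi\|$. The eigenvalue equation then bounds $\langle n^4\rangle$ uniformly. Every limit point of $\psi$ as $L\to\infty$ is therefore a normalized nonnegative eigenvector of $K$, and so equals $|\tilde0\rangle$. The first three moments converge, which proves the lemma.

## Appendix B: Spacings of the dressed levels

We use the standard mapping to a birth-death process and its intertwining with the discrete gradient [19]. Set

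$$
\pi_n=u_n^2,\qquad\lambda_n=F\sqrt{n+1}\,\frac{u_{n+1}}{u_n},\qquad\mu_n=F\sqrt n\,\frac{u_{n-1}}{u_n},\qquad\mu_0=0 .
$$

Then

$$
\lambda_n+\mu_n=Dn+\tfrac12n(n-1)-\epsilon_0,\qquad\lambda_n\mu_{n+1}=F^2(n+1),\qquad w_n\equiv\pi_n\lambda_n=\pi_{n+1}\mu_{n+1}.\tag{B1}
$$

By Lemma 1, $\lambda_n$ is nonincreasing, so $\mu_n/n$ is nondecreasing. The nonnegative increments $\mu_{n+1}-\mu_n$ and $\lambda_n-\lambda_{n+1}$ differ by $D+n$. Their sum $\kappa_n$ therefore satisfies

$$
\kappa_n\ge|D+n|,\qquad\kappa_n\ge\frac{\mu_{n+1}}{n+1}=\frac{F^2}{\lambda_n}\ge\frac{F^2}{|\epsilon_0|}.\tag{B2}
$$

Write the amplitudes of $|\tilde j\rangle$, $j\ge1$, as $u_nf_n$, and let $h_n=f_{n+1}-f_n$. The eigenvalue equation reads $\nu_jf_n=\mu_nh_{n-1}-\lambda_nh_n$. Taking differences gives

$$
\nu_jh_n=\lambda_{n+1}(h_n-h_{n+1})+\mu_n(h_n-h_{n-1})+\kappa_nh_n .\tag{B3}
$$

The eigenvectors of $K$ decay faster than exponentially and the rates grow at most quadratically, so we may sum by parts. The sequences $h^{(j)}$ are orthogonal in the weights $w_n$, with $\sum_nw_n(h_n^{(j)})^2=\nu_j$. Every combination $h$ of $h^{(1)}$ and $h^{(2)}$ obeys

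$$
\nu_2\sum_nw_nh_n^2\ge\sum_nw_n\lambda_{n+1}(h_{n+1}-h_n)^2+\sum_nw_n\kappa_nh_n^2 .\tag{B4}
$$

Lemma 2(a) follows from Eqs. (B2) and (B4).

For (b), choose $h\ne0$ to vanish at a site where $\kappa_n$ is smallest. It is then not constant, so the first sum on the right is strictly positive. Thus $\nu_2$ exceeds the second smallest $\kappa_n$, and Eq. (B2) gives the claim.

For (c), choose $h$ with $\sum_nw_nh_n=0$. A birth-death process with birth rates $B_n$ and death rates $A_n$ has a spectral gap of at least $\inf_n(B_n-B_{n+1}+A_{n+1}-A_n)$ [19]. For $B_n=\lambda_{n+1}$ and $A_n=\mu_n$, this infimum is at least $D$. Each sum on the right of Eq. (B4) is then at least $D\sum_nw_nh_n^2$.

## Appendix C: Lower bound on the coupling

Let $D=\frac12-p$ and $F>0$ be resonant, so that $\nu\equiv\nu_2=\theta+\frac12\le\frac32$. In this appendix all sequences are indexed by $k=n-p\ge-p$. Equation (B1) becomes

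$$
\lambda_k+\mu_k=E+\tfrac12k^2,\qquad\lambda_k\mu_{k+1}=F^2(p+k+1),\qquad E=\lambda_0+\mu_0 .
$$

Put $x=\mu_0-\mu_{-1}$ and $y=\lambda_0-\lambda_1$. Then

$$
\kappa_{-1}=\tfrac12+2x,\qquad\kappa_0=\tfrac12+2y,\qquad\lambda_{-1}=\tfrac12+\lambda_0+x,\qquad\mu_1=\tfrac12+\mu_0+y .
$$

All other $\kappa_k$ are at least $\frac32\ge\nu$.

**Shape of the excited state.** Let $h=h^{(2)}$. Multiply Eq. (B3) by $w_kh_k$ and sum over $k\ge j\ge1$:

$$
w_j\mu_jh_j(h_{j-1}-h_j)=\sum_{k\ge j}w_k\left[\lambda_{k+1}(h_{k+1}-h_k)^2+(\kappa_k-\nu)h_k^2\right]\ge0 .
$$

So $h_j$ lies between $0$ and $h_{j-1}$ for $j\ge1$. In the same way, $h_j$ lies between $0$ and $h_{j+1}$ for $j\le-2$. Because $f$ changes sign twice, $h$ takes both signs, and we may choose $h_{-1}<0<h_0$.

Define $\rho=-h_{-1}/h_0>0$, $\tau_+=h_1/h_0$ and $\tau_-=h_{-2}/h_{-1}$, with $\tau_-=0$ if $p=1$. Both $\tau_\pm$ lie in $[0,1]$. Equation (B3) at $k=0$ and $k=-1$ reads

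$$
\theta=2y+\mu_0(1+\rho)+\lambda_1(1-\tau_+),\tag{C1}
$$

$$
\theta=2x+\lambda_0(1+1/\rho)+\mu_{-1}(1-\tau_-).\tag{C2}
$$

**Comparison of the two sides.** Let $\delta_k=\lambda_k-\mu_{-k}=\lambda_{-k}-\mu_k$ for $0\le k\le p$. The product relation gives

$$
\mu_{k+1}\delta_k=(2k+1)F^2+\mu_{-k}\delta_{k+1},\tag{C3}
$$

where the last term is absent for $k=p$. Hence all $\delta_k>0$.

We claim that $y-x=\delta_0-\delta_1\ge0$. Suppose instead that $x>y$. By Eq. (C1), $y\le\frac12$. For $1\le k\le p$ we then have

$$
\mu_{k+1}-\mu_{-k}\ge\tfrac12(k+1)^2+2y\ge(2k+1)\left(\tfrac12+y\right).
$$

Downward induction in Eq. (C3) gives $\delta_1\le F^2/(\frac12+y)$. The case $k=0$ then gives $\mu_1(\delta_0-\delta_1)=F^2-(\frac12+y)\delta_1\ge0$, a contradiction.

Thus $x\le y$ and $\delta_1\le\delta_0$. Equation (C3) at $k=0$ now yields $\delta_0\le F^2/(\frac12+y)$.

**Size of the rates.** If $\rho\ge1$, Eq. (C1) gives $\mu_1\le(1+\theta)/2$. If $\rho\le1$, Eq. (C2) gives the same bound for $\lambda_{-1}\ge\mu_1$. Averaging Eqs. (C1) and (C2) with weights $1:\rho$ gives $E+2x\le\theta$, and so $\lambda_0+3x\le1$.

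Since $\mu_2\ge\mu_1+\frac32$ and $\mu_1\le1$,

$$
\frac{\lambda_1}{\lambda_0}=\frac{p+2}{p+1}\,\frac{\mu_1}{\mu_2}\le\frac35 .
$$

Therefore $y\ge\frac25\lambda_0$, and $\lambda_{-1}-2y\le\frac12+\frac15\lambda_0+x<1$.

The monotonicity of $\mu_k/(p+k)$ gives $x\ge\mu_0/p$. Hence $F^2=\mu_0\lambda_{-1}/p\le x(1+2y)$, and $\delta_0\le2x$. Using $2\lambda_0=E+\delta_0$ and $\lambda_0=\mu_0+\delta_0$, we obtain

$$
\mu_1\le\frac{1+\theta}2,\qquad\lambda_0\le\frac\theta2,\qquad\mu_0\le\lambda_0\le3\mu_0,\qquad\lambda_1\le\frac35\lambda_0\le\frac3{10}.\tag{C4}
$$

In particular $F^2=\lambda_0\mu_1/(p+1)\le1/[2(p+1)]$, which is the amplitude bound in Eq. (7).

**The matrix element.** We have $Fm=\sum_k\pi_k\mu_kf_k$, and summation by parts gives $\nu Fm=\sum_kw_k(\mu_{k+1}-\mu_k)h_k$. Here $2(\mu_{k+1}-\mu_k)=\kappa_k+k+\frac12$. Equation (B3) also gives $\sum_kw_k\kappa_kh_k=\nu\sum_kw_kh_k$. Therefore

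$$
2\nu Fm=\sum_kw_k(k+1+\theta)h_k .
$$

Only the term $k=-1$ is negative. Keeping the terms $k=-1,0,1$ and writing $\xi=\mu_0\rho/\lambda_0$,

$$
2\nu Fm\ge w_0h_0\left[1-\theta(\xi-1)+(2+\theta)\frac{\lambda_1\tau_+}{\mu_1}\right].\tag{C5}
$$

Subtracting Eq. (C1) from Eq. (C2) gives

$$
\mu_0\rho-\frac{\lambda_0}{\rho}=\delta_1-\delta_0+\lambda_1\tau_+-\mu_{-1}\tau_-\le\lambda_1\tau_+ .\tag{C6}
$$

The left side equals $(\xi-1)(\lambda_0+\mu_0/\xi)+\delta_0$. Equation (C2) gives $\theta\le2\mu_0+\lambda_0+\mu_0/\xi\le3(\lambda_0+\mu_0/\xi)$. Together these imply $\theta(\xi-1)\le3\lambda_1\tau_+$.

By Eq. (C4), $(2+\theta)/\mu_1\ge3$. The bracket in Eq. (C5) is therefore at least one, and

$$
2\nu Fm\ge w_0h_0 .\tag{C7}
$$

**Normalization.** Dividing Eq. (C6) by $\sqrt{\lambda_0\mu_0}$ gives $\sqrt{\rho\xi}-1/\sqrt{\rho\xi}\le\frac35\sqrt3$. Hence $\rho\xi<2.72$.

For $k\ge1$ the weights obey $w_{-k-1}/w_{-k}\le w_k/w_{k-1}=\lambda_k/\mu_k$. For $k\ge2$ this ratio is at most $0.15$, because $\mu_k\ge2$. Since $|h_k|$ does not increase outward,

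$$
\nu=\sum_kw_kh_k^2\le w_0h_0^2\,(1+\rho\xi)\left(1+\frac{\lambda_1}{0.85\,\mu_1}\right)\le5.04\,\frac{w_0h_0^2}{\mu_1}.\tag{C8}
$$

Next, $(\pi_1+\pi_{-1})/\pi_0\le E/\mu_1\le\frac45$, because $\mu_1=E+\frac12-\lambda_1$ and $\mu_1\le1$. Every further outward ratio of the $\pi_k$ is at most $0.15$. Thus $1/\pi_0\le1+0.8/0.85<2$.

Finally, combine Eqs. (C7) and (C8) with $w_0\mu_1=\pi_0F^2(p+1)$ and $N+1\le\frac32(p+1)$:

$$
m^2\ge\frac{\pi_0\,(p+1)}{20.2\,\nu}>\frac{p+1}{61}>\frac{N+1}{92}.
$$

This proves (iii).
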